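\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\C{{\mathbb C}} \def\D{{\mathbb D}} \def\E{{\mathbb E}} \def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cF{{\mathcal F}}
\def\cH{{\mathcal H}} \def\cP{{\mathcal P}} \def\cU{{\mathcal U}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta}
\def\e{\varepsilon} \def\o{\omega} \def\s{\sigma} \def\t{\theta}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}

\begin{document}
\title[The approximation problem for $H^\infty$]
{Weakly compact operators and the approximation problem for bounded analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Riemann surface and a bounded domain of holomorphy in $\C^2$ whose algebras of bounded analytic functions fail the approximation property. The algebra of bounded Dirichlet series fails it as well. In all three cases even weakly compact operators cannot approximate the identity: every operator that is close to the identity on a certain compact set preserves a copy of $\ell^\infty$. The proof combines a trace argument with the behavior of weakly compact operators on spaces of continuous functions. The case of the unit disk is not decided here.
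\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The approximation problem for $H^\infty$}
A Banach space has the \emph{approximation property} if its identity can be approximated by finite rank operators, uniformly on each compact set. The first space without this property was found by Enflo \cite{E}, and a shorter construction is due to Davie \cite{Da}. Szankowski added a Banach lattice \cite{S1} and the algebra of all operators on Hilbert space \cite{S2}. General accounts are given in \cite{Ca} and \cite{LT}.

For a complex manifold $M$, let $H^\infty(M)$ be the algebra of bounded analytic functions on $M$ with the supremum norm. Whether $H^\infty(M)$ has the approximation property is an old question, best known for the unit disk $\D$. Bourgain and Reinov \cite{BR} showed that $H^\infty(\D)$ has it up to a logarithmic factor. Two close relatives have it outright: $BMO$, by a theorem of Jones \cite{Jon}, and the Bloch space, which is isomorphic to $\ell^\infty$ (see \cite{Lu}).

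On any Riemann surface or domain, the question amounts to an approximation theorem for vector-valued analytic functions; see \cite{AS} and \cite{Mu}. The counterexamples known to us all involve infinitely many variables. Milne's uniform algebra without the approximation property \cite{Mi} lives on the ball of an infinite-dimensional space. On the ball of $\ell^2$ one obtains a counterexample by applying \cite{S2} to quadratic forms. We know of no earlier example on a manifold of finite dimension.

\subsection{Weak compactness and spaces of continuous functions}
Contreras, D\'{\i}az-Madrigal, and Vukoti\'c \cite{CDV} proved that weak compactness and compactness coincide for composition operators from the Bloch space into a large class of M\"obius invariant spaces. Their idea is to treat the Bloch space as a space of continuous functions on a compact set. On such a space there is a sharp alternative, at least when the space is isomorphic to $\ell^\infty$. Either an operator is weakly compact, and then it makes suitable arithmetic means small in norm, or it preserves a copy of $\ell^\infty$.

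\subsection{Aims of this paper}
We use this alternative to give a negative answer to the approximation problem for Riemann surfaces and for bounded domains of holomorphy. Although $H^\infty(M)$ is not itself a space of continuous functions, we can map such a space into it and apply the alternative to the composition. The arithmetic means that appear are normalized traces.

The use of traces goes back to Enflo. Our way of comparing consecutive traces, by changing one coordinate of the Cantor group, is taken from Szankowski's lattice \cite{S1}; see also \cite[Vol.~II, Section~1.g]{LT}. The new point is that the argument can be run on spaces built from $\C$ by nothing but finite $\ell^1$-sums and $\ell^\infty$-sums, and that these spaces can be placed inside $H^\infty$ of a surface. To build the surface we adjoin roots of bounded functions, a device familiar from Cole's counterexample to the corona theorem (see \cite{Gam}).

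Other $\ell^\infty$-sums of finite-dimensional spaces are known to fail the approximation property, by results of Johnson \cite{Joh} and Szankowski \cite{S2}. Moreover, Cabello S\'anchez, P\'erez-Garc\'{\i}a, and Villanueva \cite{CPV} found uniformly complemented Euclidean subspaces in $c_0\widehat\otimes c_0$. By duality and tensoring, the matrix algebras are then uniformly complemented in the $4$-linear forms on $c_0$. Thus the part of our theorem on Dirichlet series that concerns finite rank operators can also be extracted from \cite{CPV} and \cite{S2}, although we have not seen this stated. Our proofs do not use these results.

\subsection{Main results}
Theorem~\ref{thm-seq} (Section~\ref{sec-traces}) concerns an explicit sequence space. It provides a compact set on which the identity cannot be approximated by any operator that does not preserve a copy of $\ell^\infty$. This rules out finite rank, compact, weakly compact, and strictly singular operators at once.

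In Section~\ref{sec-hinf} we transfer this conclusion to the bounded Dirichlet series (Theorem~\ref{thm-dir}), to an abelian covering surface of the disk with a sequence of points removed (Theorem~\ref{thm-surf}), and to a bounded domain of holomorphy in $\C^2$ (Theorem~\ref{thm-dom}). Consequences for automorphic functions, vector-valued functions, and weighted spaces follow. The method does not reach $H^\infty(\D)$, for a reason explained at the end.

\section{A family of finite-dimensional spaces}

\subsection{Notation}
All spaces are complex, and all operators are bounded and linear. We write $\ell^1_k(Y)$ and $\ell^\infty_k(Y)$ for the $\ell^1$-sum and the $\ell^\infty$-sum of $k$ copies of $Y$, and $(\bigoplus_L Y_L)_\infty$ for the space of bounded sequences with entries in the spaces $Y_L$. The symbol $\E$ denotes the average over a finite set or over a product of finite sets.

We call $Y$ a \emph{retract} of $X$ if there are operators $\iota\colon Y\to X$ and $r\colon X\to Y$ with $r\iota=I$. The retract is \emph{contractive} if both have norm at most one. An operator \emph{fixes a copy of $\ell^\infty$} if it is bounded below on a subspace isomorphic to $\ell^\infty$. Weakly compact operators, strictly singular operators, and operators with separable range never do so.

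We say that $X$ \emph{strongly fails the approximation property} if there is a compact set $\cC\subset X$ such that
\[
 \sup_{x\in\cC}\|x-Tx\|\ge1
\]
for every operator $T\colon X\to X$ that does not fix a copy of $\ell^\infty$.

\begin{lem}\label{lem-retract}
If a retract $Y$ of $X$ strongly fails the approximation property, then so does $X$.
\end{lem}
\begin{proof}
Let $\cC$ be the compact set for $Y$. If $rT\iota$ is bounded below on a subspace $Z$, then $\iota$ is bounded below on $Z$ and $T$ is bounded below on $\iota(Z)$. Hence $rT\iota$ fixes no copy of $\ell^\infty$ when $T$ fixes none. Since $\|y-rT\iota y\|\le\|r\|\,\|\iota y-T\iota y\|$, the set $\|r\|\,\iota(\cC)$ works for $X$.
\end{proof}

\subsection{The basic spaces}
For $j\ge1$ put
\[
 G_j=(\Z/2\Z)^j,\qquad V_j=G_j^{\,8j},\qquad N_j=|V_j|,\qquad K_j=V_j\times V_j .
\]
An element of $K_j$ is a string of $16j^2$ bits. Since $16(j+1)^2\le(8j)^2$, we can assign distinct positions in an $8j\times8j$ matrix to the bits of $K_{j+1}$. Fix such an assignment. For $\o_{j+1}\in K_{j+1}$, let $\t(\o_{j+1})$ be the matrix that has the bits of $\o_{j+1}$ in their positions and zeros elsewhere.

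A matrix $\t$ of zeros and ones of this size acts on $V_j$ by $(\t x)_a=\sum_b\t_{ab}x_b$. The sets $\{(x,c+\t x):x\in V_j\}$, $c\in V_j$, form a partition of $K_j$. For functions $f,g$ on $K_j$ define
\[
 M_\t f=\max_{c}\,\E_{x}\,|f(x,c+\t x)|,\qquad
 M_\t^*g=\E_{c}\,\max_{x}|g(x,c+\t x)| .
\]
Clearly $\E|fg|\le M_\t f\cdot M_\t^*g$.

Now let $f$ be a function on $K_1\times\dots\times K_L$. We eliminate its variables one at a time, letting each variable prescribe the norm used for the preceding one. Put $f_0=|f|$ and
\[
 f_j(\o_{j+1},\dots,\o_L)=M_{\t(\o_{j+1})}\,f_{j-1}(\,\cdot\,,\o_{j+1},\dots,\o_L),
 \qquad 1\le j<L .
\]
Define $\|f\|_L=\E f_{L-1}$, and let $E_L$ be the space of all such functions with this norm. Define $\|f\|_L^*$ in the same way, with $M^*$ in place of $M$ and a maximum in place of the last average. Our sequence space is
\[
 \cU=\Big(\bigoplus_{L\ge1}E_L\Big)_\infty .
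\]
The following properties come directly from the definitions.

\smallskip
(\textbf{A}) Both norms increase with $|f|$ and equal $1$ at the constant function $1$. Also, $\E|fg|\le\|f\|_L\|g\|_L^*$.

\smallskip
(\textbf{B}) If $j<L$ and $f$ depends only on $\o_j$ and $\o_{j+1}$, then
\[
 \|f\|_L\le\max_{\o_{j+1}}M_{\t(\o_{j+1})}f(\,\cdot\,,\o_{j+1}),\qquad
 \|f\|_L^*\le\max_{\o_{j+1}}M^*_{\t(\o_{j+1})}f(\,\cdot\,,\o_{j+1}) .
\]
If $f$ depends only on $\o_L$, then $\|f\|_L=\E|f|$.

\smallskip
(\textbf{C}) Let $Y_0=\C$ and $Y_j=\ell^\infty_{N_j}(\ell^1_{N_j}(Y_{j-1}))$. By induction on $j$, for each fixed $\o_{j+1}$ the norm $f\mapsto f_j$ on functions of $\o_1,\dots,\o_j$ gives a space isometric to $Y_j$. Hence $E_L$ is isometric to $\ell^1_{N_L^2}(Y_{L-1})$.

\smallskip
The next lemma shows that every single entry of $\t$ has a large effect on the norms.

\begin{lem}\label{lem-bit}
Fix $j$ and a position $(a,b)$. For $\d\in\{0,1\}$, let $H_{\d,s}$, $1\le s\le N_j$, be the fibers of the map
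\[
 K_j\ni(x,y)\longmapsto\big((x_i)_{i\ne b},\ y_a+\d x_b\big)\in G_j^{\,8j}.
\]
Then $\E\,1_{H_{\d,s}}=1/N_j$, and for every matrix $\t$,
\[
 M_\t1_{H_{\d,s}}=1/N_j\quad\text{if }\d\ne\t_{ab},\qquad
 M_\t^*1_{H_{\d,s}}=2^{-j}\quad\text{if }\d=\t_{ab}.
\]
\end{lem}
\begin{proof}
The map is a homomorphism onto a group of order $N_j$, which gives the first assertion. The condition $(x,c+\t x)\in H_{\d,s}$ prescribes the $x_i$ with $i\ne b$ and the value of
\[
 c_a+\sum_{i\ne b}\t_{ai}x_i+(\t_{ab}+\d)x_b .
\]
If $\d\ne\t_{ab}$, then for each $c$ exactly one $x$ satisfies the condition. If $\d=\t_{ab}$, the last term vanishes. In that case a solution $x$ exists precisely when $c_a$ takes one particular value out of $2^j$.
\end{proof}

\subsection{Homogeneous polynomials as models}
Let $\cP_{d,n}$ be the space of homogeneous polynomials of degree $d$ in $n$ variables, with the supremum norm on $\D^n$.

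\begin{prop}\label{prop-poly}
For each $L$ there are $d_L,n_L\ge1$ such that $E_L$ is a contractive retract of $\cP_{d_L,n_L}$.
\end{prop}
\begin{proof}
We have $\C=\cP_{1,1}$. By (\textbf{C}), it suffices to show that $\ell^1_k(\cP_{d,n})$ and $\ell^\infty_k(\cP_{d,n})$ are contractive retracts of spaces of the same kind.

For the $\ell^1$-sum, take $k$ groups $z^{(1)},\dots,z^{(k)}$ of $n$ variables and send $(P_l)$ to $\sum_lP_l(z^{(l)})\in\cP_{d,kn}$. This is an isometry, because each group can be rotated so that its term becomes nonnegative. Now average a polynomial of $\cP_{d,kn}$ over the substitutions $z^{(l)}\mapsto\lambda_lz^{(l)}$ with $\lambda_l^d=1$. The monomials that survive are those whose degree in each group is a multiple of $d$, that is, those that involve only one group. So the average is a contractive projection onto the range of the isometry.

For the $\ell^\infty$-sum, let $\zeta=e^{2\pi i/k}$ and
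\[
 e_l(s,t)=\frac1k\sum_{m=0}^{k-1}\zeta^{-lm}s^mt^{k-1-m},\qquad 1\le l\le k .
\]
By Parseval's identity, $\sum_l|e_l|^2\le1$ on $\D^2$. Also, $e_l(\zeta^{l'},1)$ equals $1$ if $l=l'$ and $0$ otherwise. Hence $(P_l)\mapsto\sum_le_l(s,t)^2P_l(z)$ is a contraction into $\cP_{d+2k-2,\,n+2}$. A contractive left inverse sends $Q$ to the $d$-homogeneous parts of the polynomials $Q(\zeta^l,1,\,\cdot\,)$, $1\le l\le k$.
\end{proof}

\section{Weakly compact operators and traces}\label{sec-traces}

\subsection{Preliminaries}
Let $K=\prod_{j\ge1}K_j$, with the product of the uniform probabilities. The next lemma is the form in which we use the alternative from \cite{CDV}. Both parts are classical.

\begin{lem}\label{lem-wc}
Let $S$ be an operator from $L^\infty(K)$ into a Banach space $Y$.
\begin{itemize}
\item[(a)] If $S$ is not weakly compact, then it fixes a copy of $\ell^\infty$.
\item[(b)] If $S$ is weakly compact, then
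\[
 \lim_{N\to\infty}\ \sup\Big\{\frac1N\sum_{l=1}^N\|Sf_l\|\ :\ \sum_{l=1}^N|f_l|\le1\Big\}=0 .
\]
\end{itemize}
\end{lem}
\begin{proof}
Since $L^\infty(K)$ is isomorphic to $\ell^\infty$, part (a) is Rosenthal's theorem \cite{Ro}; see also \cite[Chapter~VI]{DU}.

For (b), identify $L^\infty(K)$ with the continuous functions on its spectrum. This identification preserves moduli. The adjoint $S^*$ maps the unit ball of $Y^*$ onto a relatively weakly compact set of measures. By the Bartle--Dunford--Schwartz theorem, these measures have uniformly integrable densities with respect to a single probability $\nu$. Truncating the densities, we obtain for each $\e>0$ a constant $C$ with
\[
 \|Sf\|\le C\int|f|\,d\nu+\e\|f\|_\infty
\]
(see \cite[Chapter~15]{DJT}). The means in (b) are therefore at most $C/N+\e$.
\end{proof}

Let $\E_L$ be the conditional expectation with respect to $\o_1,\dots,\o_L$. By (\textbf{A}),
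\[
 J\colon L^\infty(K)\to\cU,\qquad Jf=(\E_Lf)_{L\ge1},
\]
is a contraction. Fix a free ultrafilter on the positive integers. If $g$ depends on finitely many coordinates, define a functional on $\cU$ by taking the limit along this ultrafilter:
\[
 \Lambda_g(F)=\lim_L\E(F_L\,g),\qquad F=(F_L)\in\cU .
\]
It depends linearly on $g$, and
\begin{equation}\label{eq-Lambda}
 \Lambda_g(Jf)=\E(fg),\qquad \|\Lambda_g\|\le\limsup_{L\to\infty}\|g\|_L^*\le\|g\|_\infty .
\end{equation}

Number the bits of $\o\in K$ as $\e_1(\o),\e_2(\o),\dots$, listing first the $16$ bits of $\o_1$, then those of $\o_2$, and so on. Let $\cA_m$ be the partition of $K$ according to the first $m$ bits. For an operator $T$ on $\cU$, define the traces
\[
 \b_m(T)=\sum_{u\in\cA_m}\Lambda_{1_u}(TJ1_u) .
\]
They are linear in $T$, and $\b_m(I)=1$ by \eqref{eq-Lambda}.

If $A$ is a union of atoms of $\cA_m$, let $\cF_m(A)$ be the finite set of functions $\sum_{u\subset A}\pm1_u$, where $u$ runs over $\cA_m$.

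\begin{lem}\label{lem-signs}
Let $\s\colon K\to K$ be either the identity or the map that changes the $m$-th bit. If $A$ is a union of atoms of $\cA_m$, then
\[
 \Big|\sum_{u\in\cA_m,\ u\subset A}\Lambda_{1_{\s(u)}}(TJ1_u)\Big|
 \le\limsup_{L\to\infty}\|1_{\s(A)}\|_L^*\cdot\max_{f\in\cF_m(A)}\|TJf\| .
\]
\end{lem}
\begin{proof}
Independent signs are orthogonal, so the sum on the left is the average of $\Lambda_{f\circ\s}(TJf)$ over $f\in\cF_m(A)$. Since $|f\circ\s|=1_{\s(A)}$, the claim follows from \eqref{eq-Lambda}.
\end{proof}

\subsection{The failure of approximation}

\begin{thm}\label{thm-seq}
The space $\cU$ strongly fails the approximation property.
\end{thm}
\begin{proof}
We first show that all the traces of an operator are controlled by its values on one compact set. We then show that they become small if the operator fixes no copy of $\ell^\infty$.

\smallskip
\underline{\it Step 1\/}: \emph{Consecutive traces are close.}
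Let $m>16$. The $m$-th bit belongs to $\o_{j+1}$ for some $j=j(m)\ge1$. Let $(a,b)$ be its position, so that $\t(\o_{j+1})_{ab}=\e_m(\o)$, and let $\s$ be the map that changes this bit. Each atom of $\cA_{m-1}$ is the union of two atoms $u$ and $\s(u)$ of $\cA_m$. Therefore
\begin{equation}\label{eq-diff}
 \b_{m-1}(T)-\b_m(T)=\sum_{u\in\cA_m}\Lambda_{1_{\s(u)}}(TJ1_u).
\end{equation}
With the notation of Lemma~\ref{lem-bit}, put
\[
 A_s=\{\o:\ \o_j\in H_{1-\e_m(\o),\,s}\},\qquad 1\le s\le N_j .
\]
These sets partition $K$, each is a union of atoms of $\cA_m$, and
\[
 \s(A_s)=\{\o:\ \o_j\in H_{\e_m(\o),\,s}\}.
\]
By Lemma~\ref{lem-bit} and (\textbf{B}),
\begin{equation}\label{eq-gain}
 \|1_{A_s}\|_L\le1/N_j,\qquad\|1_{\s(A_s)}\|_L^*\le2^{-j},\qquad L>j .
\end{equation}
If $L\le j$, the function $\E_L1_{A_s}$ depends at most on $\o_L$. Its norm in $E_L$ is then its mean, which is $1/N_j$. For $f\in\cF_m(A_s)$ we have $|\E_Lf|\le\E_L1_{A_s}$ for every $L$, and so $\|Jf\|\le1/N_j$. Thus
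\[
 \cC_m=\{N_j\,Jf:\ f\in\cF_m(A_s),\ 1\le s\le N_j\}
\]
is a finite subset of the unit ball of $\cU$.

Split the sum \eqref{eq-diff} according to the $N_j$ sets $A_s$, and apply Lemma~\ref{lem-signs} and \eqref{eq-gain} to each part. This gives
\begin{equation}\label{eq-step}
 |\b_m(T)-\b_{m-1}(T)|\le2^{-j(m)}\max_{F\in\cC_m}\|TF\| .
\end{equation}

\smallskip
\underline{\it Step 2\/}: \emph{One compact set controls all the traces.}
The set
\[
 \cC=\{0\}\cup\{J1_u:u\in\cA_{16}\}\cup\bigcup_{m>16}2^{-j(m)/2}\,\cC_m
\]
consists of a null sequence and its limit, so it is compact. Exactly $16(j+1)^2$ indices $m$ satisfy $j(m)=j$. Summing \eqref{eq-step}, we obtain for every operator $T$ and every $m\ge16$
\begin{equation}\label{eq-compact}
 |\b_m(T)|\le C_0\sup_{F\in\cC}\|TF\|,\qquad
 C_0=2^{16}+\sum_{j\ge1}16(j+1)^22^{-j/2}.
\end{equation}

\smallskip
\underline{\it Step 3\/}: \emph{The traces are dominated by arithmetic means.}
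Suppose that $T$ fixes no copy of $\ell^\infty$. Then neither does $TJ$, by the argument of Lemma~\ref{lem-retract}. By Lemma~\ref{lem-wc}(a), $TJ$ is weakly compact.

Let $m_j$ be the number of the last bit of $\o_{j+1}$. Writing $\o_j=(x,y)$, put
\[
 B_c=\{\o:\ y=c+\t(\o_{j+1})x\},\qquad c\in V_j .
\]
These $N_j$ sets partition $K$ and are unions of atoms of $\cA_{m_j}$. By (\textbf{B}) and the definition of $M^*_\t$, we have $\|1_{B_c}\|_L^*\le1/N_j$ for $L>j$. Lemma~\ref{lem-signs}, with $\s$ equal to the identity, yields functions $f_c$ with $|f_c|=1_{B_c}$ such that
\[
 |\b_{m_j}(T)|\le\frac1{N_j}\sum_{c\in V_j}\|TJf_c\| .
\]
By Lemma~\ref{lem-wc}(b), the right-hand side tends to zero as $j\to\infty$. Hence $\b_{m_j}(I-T)\to1$. Applying \eqref{eq-compact} to $I-T$, we conclude that
\[
 C_0\sup_{F\in\cC}\|F-TF\|\ge1 .
\]
The compact set $C_0\,\cC$ has the required property.
\end{proof}

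From now on, $d_L$ and $n_L$ are the integers of Proposition~\ref{prop-poly}, and
\[
 \cP=\Big(\bigoplus_{L\ge1}\cP_{d_L,n_L}\Big)_\infty .
\]
By that proposition $\cU$ is a retract of $\cP$, so Lemma~\ref{lem-retract} gives the following.

\begin{cor}\label{cor-P}
Every Banach space that has $\cP$ as a retract strongly fails the approximation property.
\end{cor}

\section{Spaces of bounded analytic functions}\label{sec-hinf}

The points $b_L=1-100^{-L}$, $L\ge1$, form an interpolating sequence in $\D$. By P.~Beurling's theorem \cite[Chapter~VII, Theorem~2.1]{Gar}, there are $h_L\in H^\infty(\D)$ and a constant $C_1$ such that
\begin{equation}\label{eq-beurling}
 h_L(b_L)=1,\qquad h_L(b_{L'})=0\ \ (L'\ne L),\qquad\sum_L|h_L|\le C_1\ \text{ on }\D .
\end{equation}

\subsection{Dirichlet series}
Let $\cH^\infty$ be the algebra of Dirichlet series $\sum a_nn^{-s}$ that converge to a bounded function on $\operatorname{Re}s>0$, with the supremum norm. Bohr's correspondence identifies it isometrically with $H^\infty(B_{c_0})$, the algebra of bounded analytic functions on the open unit ball of $c_0$; see \cite{HLS}.

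\begin{thm}\label{thm-dir}
The algebra $\cH^\infty$ strongly fails the approximation property.
\end{thm}
\begin{proof}
For $P=(P_L)\in\cP$ put
\[
 (\iota P)(z_0,z_1,\dots)=\sum_Lh_L(z_0)\,P_L(z_1,\dots,z_{n_L}).
\]
By \eqref{eq-beurling}, the series converges pointwise on $B_{c_0}$ and its partial sums are bounded by $C_1\|P\|$. By Montel's theorem the sum is analytic on finite-dimensional slices. Being bounded, it is analytic on $B_{c_0}$.

For $f\in H^\infty(B_{c_0})$, let $r_Lf$ be the $d_L$-homogeneous part of the function $f(b_L,z_1,\dots,z_{n_L},0,0,\dots)$. Then $r=(r_L)$ is a contraction into $\cP$ and $r\iota=I$. Now apply Corollary~\ref{cor-P}.
\end{proof}

\subsection{Riemann surfaces}
Put
\[
 \tau_L(z)=\frac12\,\frac{z-b_L}{1-b_Lz},\qquad\Delta_L=\{z\in\D:|\tau_L(z)|<1/4\}.
\]
The disks $\Delta_L$ are symmetric about the real axis and tend to the point $1$. Their closures are disjoint, because the pseudohyperbolic distances between the points $b_L$ exceed $4/5$.

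For an integer $\nu_L$, let $\Gamma_L$ be the group of $n_L$-tuples of $\nu_L$-th roots of unity. The unit ball of $\cP_{d_L,n_L}$ is equicontinuous, so we can choose $\nu_L\ge3d_L$ so large that
\begin{equation}\label{eq-net}
 \|P\|\le2\max_{\g\in\Gamma_L}|P(\g)|,\qquad P\in\cP_{d_L,n_L}.
\end{equation}
Next choose distinct numbers $\eta_{L,l}$, $1\le l\le n_L$, with
\begin{equation}\label{eq-eta}
 \operatorname{Im}\eta_{L,l}>0,\qquad
 |\eta_{L,l}|\le\big(8\,n_L\,\nu_L^{\,n_L+1}\,16^{n_L}\big)^{-1}.
\end{equation}
Let $a_{L,l}\in\Delta_L$ be the point where $\tau_L=\eta_{L,l}$. The set $\Sigma$ of all these points is closed and discrete in $\D$, and it lies in the upper half-plane.

To a loop in $\D\setminus\Sigma$ associate the roots of unity $\exp(2\pi i\,k_{L,l}/\nu_L)$, where $k_{L,l}$ is its winding number about $a_{L,l}$. Only finitely many of these winding numbers are nonzero. We obtain a homomorphism of the fundamental group onto the direct sum $\Gamma=\bigoplus_L\Gamma_L$. Let
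\[
 \pi\colon R\to\D\setminus\Sigma
\]
be the covering associated with its kernel. Then $R$ is a connected Riemann surface with deck group $\Gamma$. On $R$ there are single-valued analytic functions $w_{L,l}$ such that
\[
 w_{L,l}^{\,\nu_L}=\tau_L\circ\pi-\eta_{L,l},\qquad|w_{L,l}|<1,\qquad
 w_{L,l}\circ\g=\g_{L,l}\,w_{L,l}\quad(\g\in\Gamma).
\]
Write $w_L=(w_{L,1},\dots,w_{L,n_L})$.

The lower half of $\D$ is simply connected and misses $\Sigma$. Fix a sheet $R_0\subset R$ over it. Let $R_L$ be the component of $\pi^{-1}(\Delta_L\setminus\Sigma)$ that contains the connected set $R_0\cap\pi^{-1}(\Delta_L)$. The loops in $\Delta_L\setminus\Sigma$ are mapped onto $\Gamma_L$. Hence $\Gamma_L$ acts on $R_L$, and it acts simply transitively on each fiber of $\pi|_{R_L}$.

\begin{thm}\label{thm-surf}
The algebra $H^\infty(R)$ strongly fails the approximation property. So does $H^\infty(R')$ for every open set $R'\subset R$ that contains all the $R_L$, $L\ge1$.
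\end{thm}
\begin{proof}
We show that $\cP$ is a retract of $H^\infty(R')$. In the first two steps $L$ is fixed. We drop it from $d,n,\nu,\eta_l,w$, and we use $\tau=\tau_L$ as the coordinate on $\Delta_L$.

\smallskip
\underline{\it Step 1\/}: \emph{Expansion on $R_L$.}
Let $f\in H^\infty(R')$. For $\a\in\{0,\dots,\nu-1\}^n$, let $f_\a$ be the average of $\g^{-\a}f\circ\g$ over $\g\in\Gamma_L$, defined on $R_L$. Then $f=\sum_\a f_\a$ on $R_L$, and $|f_\a|\le\|f\|$. The quotient $f_\a/w^\a$ is invariant under $\Gamma_L$, so it is an analytic function $g_\a(\tau)$ on the disk $|\tau|<1/4$ with the points $\eta_l$ removed. It satisfies
\[
 |g_\a(\tau)|\le\|f\|\prod_{l=1}^n|\tau-\eta_l|^{-\a_l/\nu}.
\]
The points $\eta_l$ are distinct and $\a_l/\nu<1$, so the singularities are removable. Since $|\eta_l|\le1/16$, we have
\begin{equation}\label{eq-expand}
 f=\sum_\a w^\a g_\a(\tau)\ \text{ on }R_L,\qquad
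 |g_\a(\tau)|\le16^n\|f\|\ \text{ for }|\tau|=1/8 .
\end{equation}
Define a linear map $r_L\colon H^\infty(R')\to\cP_{d,n}$ by
\[
 (r_Lf)(\zeta)=\sum_{|\a|=d}g_\a(0)\,\zeta^\a .
\]

\smallskip
\underline{\it Step 2\/}: \emph{The norm of $r_L$ is at most $8$.}
Fix $\g\in\Gamma_L$ and consider
\[
 \Phi(t)=\sum_\a\g^\a\,t^{|\a|}\,g_\a(t^\nu),\qquad|t|<4^{-1/\nu}.
\]
Since $d<\nu$, the Taylor coefficient of $t^d$ in $\Phi$ is $(r_Lf)(\g)$.

Let $|t|=8^{-1/\nu}$ and $\tau=t^\nu$. Every choice of $\nu$-th roots of the numbers $\tau-\eta_l$ is attained by $w$ at some point of $R_L$ over $\tau$. So there is such a point $p$ with
\[
 w_l(p)=\g_l\,t\,(1-\eta_l/\tau)^{1/\nu},\qquad1\le l\le n,
\]
where the principal branch is used. The binomial series shows that $|(1-x)^{1/\nu}-1|\le|x|$ for $|x|<1$. Hence $|w_l(p)-\g_lt|\le8|\eta_l|$. As $w_l(p)$ and $\g_lt$ lie in $\D$, it follows that
\[
 |w(p)^\a-\g^\a t^{|\a|}|\le8n\nu\max_l|\eta_l| .
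\]
There are $\nu^n$ indices $\a$, so \eqref{eq-expand} and \eqref{eq-eta} give $|\Phi(t)-f(p)|\le\|f\|$. Thus $|\Phi|\le2\|f\|$ on the circle $|t|=8^{-1/\nu}$. By Cauchy's estimate,
\[
 |(r_Lf)(\g)|\le2\cdot8^{d/\nu}\|f\|\le4\|f\| .
\]
Now \eqref{eq-net} yields $\|r_Lf\|\le8\|f\|$. Consequently $r=(r_L)$ is an operator from $H^\infty(R')$ into $\cP$.

\smallskip
\underline{\it Step 3\/}: \emph{A right inverse.}
For $P=(P_L)\in\cP$ put
\[
 \iota P=\sum_L(h_L\circ\pi)\,P_L(w_L).
\]
By \eqref{eq-beurling} and Montel's theorem, this function is analytic on $R$ and bounded by $C_1\|P\|$.

Fix $L$ and expand $\iota P$ on $R_L$. The terms with index $L'\ne L$ are invariant under $\Gamma_L$, so they contribute only to $g_0$. If $P_L=\sum_{|\a|=d_L}c_\a\zeta^\a$, we therefore have $g_\a=c_\a h_L$ whenever $|\a|=d_L$. The value $\tau_L=0$ corresponds to the point $b_L$, where $h_L=1$. Hence $r_L\iota P=P_L$. So $r\iota=I$, and Corollary~\ref{cor-P} applies.
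\end{proof}

The universal covering surface of $R$ is the disk. Lifting functions to it, we obtain a counterexample inside the classical algebra.

\begin{cor}
There is a Fuchsian group such that the subalgebra of $H^\infty(\D)$ formed by its invariant functions strongly fails the approximation property.
\end{cor}

\subsection{Domains of holomorphy}

\begin{thm}\label{thm-dom}
There is a bounded domain of holomorphy $\Omega\subset\C^2$ such that $H^\infty(\Omega)$ strongly fails the approximation property.
\end{thm}
\begin{proof}
We embed most of the connected open set $R'=R_0\cup\bigcup_{L\ge1}R_L$ into $\C^2$ and thicken it. By construction, if two distinct points of $R'$ have the same projection, then this projection lies in some $\Delta_L$ and the points differ by an element of $\Gamma_L$.

Put $\xi=\sum_L2^{-L}n_L^{-1}\sum_lw_{L,l}$. This function is analytic on $R$, and $|\xi|\le1$. For $\g\in\Gamma_L\setminus\{1\}$, the function
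\[
 \xi\circ\g-\xi=2^{-L}n_L^{-1}\sum_l(\g_l-1)\,w_{L,l}
\]
does not vanish identically, because the $w_{L,l}$ transform under distinct characters of $\Gamma_L$ and so are linearly independent. For $p\in R$ define
\[
 \d(p)=\min_{\g\in\Gamma_L\setminus\{1\}}|\xi(\g p)-\xi(p)|
 \quad\text{if }\pi(p)\in\overline{\Delta_L},
\]
and $\d(p)=1$ if $\pi(p)$ lies in none of the closed disks. Then $\d\le2$. The zero set $Z$ of $\d$ is closed and discrete in $R$, and $\d$ is locally bounded away from zero on $R\setminus Z$. The surface $R''=R'\setminus Z$ is connected, and $H^\infty(R'')=H^\infty(R')$ by removal of singularities.

Every open Riemann surface is Stein and has a smooth subharmonic exhaustion function. Composing one with a rapidly increasing convex function, we obtain a smooth subharmonic function $\psi$ on $R''$ with $e^{-\psi}\le\d/2$. The set
\[
 W=\{(p,v)\in R''\times\C:\ |v|\,e^{\psi(p)}<1\}
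\]
is connected. It is Stein, being a sublevel set of a continuous plurisubharmonic function on a Stein manifold. The map
\[
 \Psi(p,v)=(\pi(p),\ \xi(p)+v)
\]
is locally biholomorphic and bounded on $W$. It is also injective. Indeed, if $\Psi(p,v)=\Psi(p',v')$ and $p\ne p'$, then the first paragraph of the proof gives
\[
 \max\{\d(p),\d(p')\}\le|\xi(p)-\xi(p')|=|v-v'|<\tfrac12\big(\d(p)+\d(p')\big),
\]
which is impossible.

Thus $\Omega=\Psi(W)$ is a bounded Stein domain in $\C^2$, that is, a bounded domain of holomorphy. Composition with $(p,v)\mapsto p$ and restriction to $v=0$ show that $H^\infty(R'')$ is a retract of $H^\infty(W)$, which is isometric to $H^\infty(\Omega)$. Theorem~\ref{thm-surf} and Lemma~\ref{lem-retract} complete the proof.
\end{proof}

Here is the function-theoretic meaning of the last two theorems.

\begin{cor}
Let $M=R$ or $M=\Omega$. There is an analytic map from $M$ into a Banach space which has relatively compact range but is not a uniform limit of bounded analytic maps with values in finite-dimensional subspaces.
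\end{cor}
\begin{proof}
Since $H^\infty(M)$ fails the approximation property, there is a compact operator $S$ from some Banach space $Y$ into $H^\infty(M)$ that is not a norm limit of finite rank operators \cite[Vol.~I, Theorem~1.e.4]{LT}. Let $\d_p$ denote evaluation at $p$. The map $p\mapsto S^*\d_p\in Y^*$ is analytic and has relatively compact range. Its uniform distance to a finite sum $\sum f_l\,y_l^*$, with $f_l\in H^\infty(M)$ and $y_l^*\in Y^*$, equals the norm of $S-\sum y_l^*\otimes f_l$.
\end{proof}

For a positive continuous function $v$ on $\C^n$, let $H_v(\C^n)$ be the space of entire functions with $\sup v|f|<\infty$. For radial weights in one variable, Lusky \cite{Lu} showed that only the isomorphism types of $\ell^\infty$ and $H^\infty(\D)$ occur among the infinite-dimensional spaces of this kind. General weights in several variables allow much worse behavior.

\begin{cor}
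There is a continuous weight $v\colon\C^3\to(0,1]$ such that $H_v(\C^3)$ strongly fails the approximation property.
\end{cor}
\begin{proof}
Every open Riemann surface embeds as a closed complex submanifold of $\C^3$ (see \cite{F}), so we may assume that $R$ is one. An analytic map from such a submanifold into a Banach space extends to an entire map \cite{Bu}. Extend $p\mapsto\d_p$ to an entire map $\Theta\colon\C^3\to H^\infty(R)^*$, and put $v=1/\max\{1,\|\Theta\|\}$. Then $v=1$ on $R$. The extension operator $f\mapsto\Theta(\cdot)f$ and the restriction to $R$ show that $H^\infty(R)$ is a retract of $H_v(\C^3)$.
\end{proof}

\subsection{Some remarks on the unit disk}
By (\textbf{C}), the space $\cU$ contains the spaces $\ell^1_N$ uniformly complemented, so its dual contains the spaces $\ell^\infty_N$ uniformly. Bourgain \cite{Bo} proved that the dual of $H^\infty(\D)$ has cotype $2$. Hence $\cU$ is not a retract of $H^\infty(\D)$, and our construction cannot decide the approximation problem for the disk. We also make no claim about plane domains, finite-dimensional balls and polydisks, or domains with smooth boundary. What the results show is that no positive theorem can hold for all Riemann surfaces or for all bounded domains of holomorphy.

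\end{document}
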